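\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*}

\def\co{\colon\thinspace}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\tCO}{\widetilde{\mathcal{CO}}{}^0}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\bd}{\partial}
\newcommand{\lt}{\mathsf{left}}
\newcommand{\rt}{\mathsf{right}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The closed-open map and invariant Lagrangians]{The closed-open string map for $S^1$-invariant Lagrangians: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

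\begin{abstract}
For a monotone Lagrangian preserved by a Hamiltonian loop, a theorem of Tonkonog detects the Seidel element of the loop in the Hochschild cohomology of the Lagrangian. We give a short proof of this theorem, over any field and with any rank one local system.

As in work of J.~Smith, we deform the local system to first order. The theorem then follows by writing out the Hochschild cocycle equation, with one input, on the Floer complex between the original and the deformed Lagrangian.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Overview of the main result}
Fix a field $\K$, a closed monotone symplectic manifold $X$, and a closed connected monotone Lagrangian $L\subset X$ of minimal Maslov number at least~$2$. Unless $\chr\K=2$, we require $L$ to be oriented and to carry a spin structure. The quantum cohomology of $X$ maps to the Hochschild cohomology of the Fukaya $A_\infty$ algebra of $L$ by the closed-open string map
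$$
\CO^*\co QH^*(X)\to HH^*(L,L).
$$
One wants to know when this map is injective, because injectivity implies that $L$ split-generates its summand of the Fukaya category \cite{RS17,She16}. The length-zero part
$$
\CO^0\co QH^*(X)\to HF^*(L,L)
$$
is far easier to compute, but often has a kernel. When $L$ is preserved by a Hamiltonian loop, the following theorem of Tonkonog \cite[Theorem~1.7]{Ton18} shows that certain elements of this kernel are not killed by $\CO^*$. He used it to prove, among other things, that $\R P^n$ split-generates the Fukaya category of $\C P^n$ in characteristic two. Our purpose is to give it a short proof. The notation is explained after the statement.

\begin{theorem}
\label{th:main}
Equip $L$ with a local system $\rho\co H_1(L;\Z)\to\K^\times$ for which $HF^*(L,L)\neq0$. Let $\gamma=\{\gamma_t\}_{t\in\R/\Z}$ be a loop of Hamiltonian diffeomorphisms of $X$, based at the identity, with $\gamma_t(L)=L$ for all $t$. Write $S(\gamma)\in QH^*(X)$ for its Seidel element and $l\in H_1(L;\Z)$ for the class of its orbits on $L$, and put $\kappa=(-1)^{\epsilon(l)}\rho(l)$.
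\begin{enumerate}
\item[(a)] We have $\CO^0(S(\gamma))=\kappa\cdot 1_L$.
\item[(b)] If no element $a\in HF^*(L,L)$ satisfies
\begin{equation*}
\tag{$*$}
\mu^2(a,\Phi(y))+\mu^2(\Phi(y),a)=\kappa\,\langle y,l\rangle\cdot 1_L\quad\text{for all }y\in H^1(L;\K),
\end{equation*}
then $\CO^*(S(\gamma))$ and the unit of $HH^*(L,L)$ are linearly independent.
\item[(c)] Let $Q\in QH^*(X)$. If no element $a\in HF^*(L,L)$ satisfies
\begin{equation*}
\tag{$**$}
\mu^2(a,\Phi(y))+\mu^2(\Phi(y),a)=\kappa\,\langle y,l\rangle\cdot\CO^0(Q)\quad\text{for all }y\in H^1(L;\K),
\end{equation*}
then $\CO^*(S(\gamma)*Q)$ and $\CO^*(Q)$ are linearly independent in $HH^*(L,L)$.
\end{enumerate}
\end{theorem}

The Floer and Hochschild cohomologies in the statement are twisted by $\rho$. We write $1_L$ and $\mu^2$ for the unit and the product of $HF^*(L,L)$, and $*$ for the quantum product. The map $\Phi\co H^1(L;\K)\to HF^*(L,L)$ is the PSS map of Albers \cite{Alb08}, recalled in Section~\ref{sec:pss}. To define $\epsilon(l)$, carry a frame of $T_qL$ around the orbit of a point $q\in L$ using $d\gamma_t$. Then $\epsilon(l)=0$ if this framing of the orbit is compatible with the spin structure, and $\epsilon(l)=1$ if it is not. In characteristic two the sign plays no role.

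\smallskip
{\it Outline of proof.} Let $L_0=(L,\rho)$, and let $L_1$ be the same Lagrangian with the universal first-order deformation of $\rho$. A change of variables in Floer's equation shows that the length-zero closed-open map of $L_1$ sends $S(\gamma)$ to the scalar $\kappa(1+l)$; this is Proposition~\ref{prop:seidel}. The first-order part of the differential on $CF^*(L_0,L_1)$ acts on cohomology as multiplication by $\Phi(y)$; this is Lemma~\ref{lem:pss}. Finally, if $\CO^*(S(\gamma)*Q-\kappa Q)$ vanishes, then the Hochschild cocycle equation on $CF^*(L_0,L_1)$ produces a solution of $(**)$; this is Proposition~\ref{prop:hh}.

\subsection{Relation to earlier proofs}
The proof in \cite{Ton18} starts from the description of $\CO^*(S(\gamma))$ by Charette and Cornea \cite{CC16}. Its main step computes the length-one term of this cocycle on degree one inputs. That takes a two-parameter family of pearly domains, special perturbation data, and a signed cancellation between two of the boundary strata. We bypass this computation. The only curves we count are those which define the $A_\infty$ operations and the maps $\CO^*$ and $\Phi$.

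The closest work to ours is that of J.~Smith \cite{Smi26}, and the idea of deforming the local system is taken from there. Our coefficient ring is his $\K[H_1(L;\Z)]/\mathfrak m^2$, where $\mathfrak m$ is the maximal ideal determined by $\rho$. His Theorem~D interprets Tonkonog's criterion as a statement about the length-zero closed-open map over this ring. To return to $\CO^*$ he uses his Theorems~A--C: he constructs an $A_\infty$ homomorphism into Hochschild cochains with values in matrix factorisations, proves that it is compatible with the closed-open maps, and shows by a spectral sequence that it becomes a quasi-isomorphism after completion. Those theorems give much more than Theorem~\ref{th:main}. Our contribution is that, for Theorem~\ref{th:main}, all three can be replaced by the short calculation in Proposition~\ref{prop:hh}.

The other ingredients are familiar, and we prove them in the form we need. The change of variables goes back to Seidel \cite{Sei97}, and is used for Lagrangians in \cite{HLL11,CC16,Ton18}; the sign $(-1)^{\epsilon(l)}$ was pointed out by J.~Smith, see \cite{Ton18}. The complex $CF^*(L_0,L_1)$ is a first-order truncation of the matrix factorisation which Cho, Hong and Lau \cite{CHL19} associate with~$L$. Lemma~\ref{lem:w} is the well-known fact that non-zero Floer cohomology occurs only at critical points of the disk potential, compare \cite{CO06}.

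\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

We work under the hypotheses of the theorem. If $\chr\K\neq2$, all complexes are $\Z/2$-graded and $[-,-]$ is the graded commutator. If $\chr\K=2$, gradings and signs should be ignored.

\subsection{Deforming the local system}
\label{sec:setup}
Put $V=H_1(L;\K)$, and let $R=\K\oplus V$ be the commutative $\K$-algebra with $V\cdot V=0$. We use the same letter for an integral homology class and its image in $V$. Define homomorphisms $\rho_0,\rho_1\co H_1(L;\Z)\to R^\times$ by
$$
\rho_0(\beta)=\rho(\beta),\qquad \rho_1(\beta)=\rho(\beta)(1+\beta),
$$
and write $L_i=(L,\rho_i)$.

Let $A=CF^*(L,L)$ be the Fukaya $A_\infty$ algebra of $(L,\rho)$ over $\K$, defined by Hamiltonian perturbations as in \cite{Sei08,She16}. We take the Hamiltonian of the Floer datum to be $C^2$-small and Morse on $L$, so that chords correspond to critical points. Join a base point of $L$ by paths to the endpoints of all chords. Each boundary arc of a punctured disk, with its boundary orientation, then closes up to a class in $H_1(L;\Z)$.

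Operations involving $L_0$ and $L_1$ are defined by counting \emph{the same disks with the same signs} as for $A$, except that an arc labelled $L_i$ in class $\beta$ has weight $\rho_i(\beta)$. Thus every $CF^*(L_i,L_j)$ is the $R$-module $R\otimes A=A\oplus(V\otimes A)$. Two properties are immediate:
\begin{itemize}
\item modulo $V$, every operation is the corresponding operation of $A$;
\item operations involving only $L_0$ are those of $A$, extended $R$-linearly.
\end{itemize}

We use the following foundational facts; see \cite{Oh95}, \cite[Section~2]{She16} and \cite{RS17}.
\begin{enumerate}
\item[(F1)] Let $w_i\in R$ be the $\rho_i$-weighted count of Maslov index~$2$ disks through a generic point of $L$. Then $\mu^1\mu^1=\pm(w_i-w_j)\id$ on $CF^*(L_i,L_j)$. If $w_0=w_1$, the operations $\mu^k$ define an $A_\infty$ category $\A$ with objects $L_0,L_1$.
\item[(F2)] Identify $QH^*(X)$ with Hamiltonian Floer cohomology by the PSS isomorphism, and let $z$ be a Floer cocycle representing $P\in QH^*(X)$. Counting disks with an additional interior puncture asymptotic to $z$ gives a Hochschild cocycle of $A$, which represents $\CO^*(P)$. The maps $\CO^*$ and $\CO^0$ are unital. With the above weights, the same count gives a Hochschild cocycle of $\A$. The class of its length-zero term on $L_1$, denoted by
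$$\tCO(P)\in HF^*(L_1,L_1),$$
depends only on $P$, and not on the Floer and perturbation data used at and away from the interior puncture.
\end{enumerate}
These statements are usually made over a field. They are proved by counting the ends of one-dimensional moduli spaces, along which the weights are locally constant, so they hold equally over $R$; compare \cite{Smi26}.

It is convenient to use the signs of a dg category. Following \cite{Sei08}, put $dx=(-1)^{|x|}\mu^1(x)$ and $x_2x_1=(-1)^{|x_1|}\mu^2(x_2,x_1)$, and define
$$
\lt(b)(x)=bx,\qquad \rt(b)(x)=(-1)^{|b||x|}xb.
$$
The Leibniz rule then reads
\begin{equation}
\label{eq:leibniz}
[d,\lt(b)]=\lt(db),\qquad [d,\rt(b)]=\rt(db).
\end{equation}
For a Hochschild cochain $h=(h^0,h^1,\ldots)$ of degree $r$, replace $h^1(x)$ by $-(-1)^{(r-1)|x|}h^1(x)$, and multiply the Hochschild differential of \cite[Section~(1d)]{Sei08} by $(-1)^r$. Its first two components become
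\begin{equation}
\label{eq:hochschild}
(\bd h)^0=dh^0,\qquad (\bd h)^1=\lt(h^0)-\rt(h^0)-[d,h^1].
\end{equation}
On morphisms from $L_i$ to $L_j$, the term $\lt(h^0)$ uses the value of $h^0$ on $L_j$, and $\rt(h^0)$ uses its value on $L_i$. Nothing else about the Hochschild complex will be needed.

The argument takes place on
$$M=CF^*(L_0,L_1).$$
An $R$-linear endomorphism of $M$ can be written uniquely as $T=\bar T+T'$, where $\bar T\co A\to A$ and $T'\co A\to V\otimes A$ are extended $R$-linearly. We call $T'$ its \emph{first-order part}. In particular, the differential of $M$ is $d_M=d+d'$, where $d$ is the differential of $A$.

\begin{lemma}
\label{lem:w}
We have $w_0=w_1$.
\end{lemma}

\begin{proof}
The difference $v=w_1-w_0$ lies in $V$, and the first-order part of (F1) says that $dd'+d'd=\pm v\otimes\id$. So $v\otimes\id$ induces the zero map $HF^*(L,L)\to V\otimes HF^*(L,L)$. Since $HF^*(L,L)\neq0$, we get $v=0$.
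\end{proof}

Hence the category $\A$ is defined, and $d'$ anticommutes with $d$. Contracting $d'$ with a class $y\in H^1(L;\K)=V^*$ and passing to cohomology gives a map
$$
\delta_y\co HF^*(L,L)\to HF^{*+1}(L,L).
$$

\subsection{The Seidel element}
Let $G_t$ be a Hamiltonian generating $\gamma$. Its vector field is tangent to the connected Lagrangian $L$, so $G_t|_L$ is constant, and we normalise this constant to be zero. We recall the Floer-theoretic description of the Seidel element, see \cite[Theorem~1]{Sei97} and \cite[Section~12.5]{MS12}.
\begin{enumerate}
\item[(F3)] Let $(F_t,J_t)$ be a regular Floer datum on $X$. Send each orbit $z$ to the loop $(\gamma\cdot z)(t)=\gamma_t(z(t))$, identifying their orientation lines by $d\gamma_t$. This is an isomorphism from the Floer complex of $(F_t,J_t)$ to that of $(F_t\circ\gamma_t^{-1}+G_t,\,(\gamma_t)_*J_t)$. On $QH^*(X)$ it induces the map $Q\mapsto S(\gamma)*Q$.
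\end{enumerate}
Conventions in the literature differ by $\gamma\leftrightarrow\gamma^{-1}$. Ours is that of \cite{Ton18}, in which $t$ runs counterclockwise around the interior puncture of a disk.

\begin{proposition}
\label{prop:seidel}
For every $Q\in QH^*(X)$ we have
$$
\tCO(S(\gamma)*Q)=\kappa\,(1+l)\cdot\tCO(Q).
$$
\end{proposition}

\begin{proof}
Let $\Sigma$ be the closed unit disk with an input puncture at $0$ and an output puncture at $1$. The map $\tCO$ counts rigid solutions of
$$
u\co(\Sigma,\bd\Sigma)\to(X,L),\qquad (du-X_K)^{0,1}_J=0.
$$
Here $K$ is a one-form on $\Sigma$ with values in functions on $X$, whose restriction to $\bd\Sigma$ vanishes on $L$, and $(K,J)$ agrees with the Floer data near the punctures. Any regular datum of this kind may be used, with no condition on $J$ along $\bd\Sigma$. Indeed, a bubble lowers the index of the main component by at least~$2$, whereas the moduli spaces which define $\tCO$ and prove its invariance have dimension at most~$1$.

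Choose a smooth map $\theta\co\Sigma\to\R/\Z$ which equals the angular coordinate $t$ near $0$ and vanishes near $1$. It winds once along the arc $\bd\Sigma$. Put
$$
u^\gamma(\zeta)=\gamma_{\theta(\zeta)}(u(\zeta)),\qquad
K^\gamma=K\circ\gamma_\theta^{-1}+G_\theta\,d\theta,\qquad
J^\gamma=(\gamma_\theta)_*J.
$$
By the chain rule, $du^\gamma-X_{K^\gamma}=d\gamma_\theta\circ(du-X_K)$, where $d\gamma_\theta$ is the derivative in the $X$ direction. Since $\gamma_t(L)=L$ and $G_t|_L=0$, the pair $(K^\gamma,J^\gamma)$ is again a datum of the above kind. It is unchanged near $1$, and near $0$ it is the transformed datum from (F3). So $u\mapsto u^\gamma$ is a bijection from solutions with input $z$ to solutions with input $\gamma\cdot z$ and the same output. It identifies the linearised operators, and therefore preserves index and regularity.

It remains to compare weights and signs. The boundary of $u^\gamma$ is the image of the path $(\theta,u)|_{\bd\Sigma}$ under the map
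$$
\R/\Z\times L\to L,\qquad (t,q)\mapsto\gamma_t(q).
$$
Relative to its endpoints, this path is homotopic to a loop $\R/\Z\times\{q\}$ followed by the path $(0,u)|_{\bd\Sigma}$. The loop maps to an orbit of $\gamma$, and along the second piece $\gamma_0=\id$ does nothing. This has two consequences. First, $[\bd u^\gamma]=[\bd u]+l$, so the weight is multiplied by $\rho_1(l)=\rho(l)(1+l)$. Second, the spin structure along $\bd u$, pushed forward by $d\gamma_\theta$, differs from the spin structure along $\bd u^\gamma$ by $\epsilon(l)$, relative to the endpoints.

The sign of a rigid solution is determined by its linearised operator, the orientation lines at the punctures, and the spin structure along the boundary. Changing the last of these reverses the sign, see \cite[Section~6]{Cho04} or \cite[Section~11]{Sei08}. As $d\gamma_\theta$ matches the operators and the orientation lines, the signs of $u$ and $u^\gamma$ differ by $(-1)^{\epsilon(l)}$.

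Thus the count with input $\gamma\cdot z$ is $\kappa(1+l)$ times the count with input $z$. Now apply (F2) and (F3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
Reducing Proposition~\ref{prop:seidel} modulo $V$ gives
\begin{equation}
\label{eq:CO0}
\CO^0(S(\gamma)*Q)=\kappa\cdot\CO^0(Q).
\end{equation}
Take $Q=1$.
\end{proof}

\subsection{The PSS map as a connecting homomorphism}
\label{sec:pss}
Fix a Morse--Smale function and metric on $L$, with a single local minimum $p_0$. For a critical point $p$, let $W_p$ be the set of points which flow down to $p$; its codimension is the index of $p$. If $p$ has index one, the two flowlines descending from $p$ to $p_0$ form a loop $\beta_p$, which we orient by the chosen coorientation of $W_p$. A class $y\in H^1(L;\K)$ is represented by the Morse cocycle $\sum_p\langle y,\beta_p\rangle\,p$.

For $p$ of index $0$ or $1$, the cochain $\Phi(p)\in A$ counts rigid perturbed holomorphic disks with an output puncture at $1$ which send the boundary point $-1$ to $W_p$. Since $W_{p_0}$ is open and dense, $e=\Phi(p_0)$ is the standard cocycle representing $1_L$. By definition, $\Phi(y)$ is the class of $\sum_p\langle y,\beta_p\rangle\,\Phi(p)$.

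Before the constraint is imposed, a disk of Maslov index $\mu$ whose output has Morse index $i$ moves in a family of dimension $i+\mu$. We will only meet disks with $i+\mu\le1$, so there is no bubbling. For small perturbations monotonicity gives $\mu\ge0$, and hence $\mu=0$. So our $\Phi$ is the Maslov index zero count used in \cite[Section~2.2]{Ton18}.

\begin{lemma}
\label{lem:pss}
There is a sign $\sigma=\pm1$ such that $\delta_y(x)=\sigma\,\Phi(y)\,x$ for all $y\in H^1(L;\K)$ and $x\in HF^*(L,L)$.
\end{lemma}

\begin{proof}
Let $x_1,x_2\in A$ be cocycles. Regard $x_2$ as an element of $M$, and $x_1$ as an element of $CF^*(L_0,L_0)$, where it is still closed. The first-order part of the Leibniz rule for their product says that $d'(x_2x_1)$ and $(d'x_2)x_1$ differ by a $d$-coboundary. Hence $\delta_y(x)=\delta_y(1_L)\,x$, and it suffices to compute $\delta_y(1_L)$.

The point $-1$ divides the boundary of a disk counted by $\Phi(p)$ into two arcs. Label them $L_0$ and $L_1$, so that the output lies in $M$. Prolong both arcs along the flowline to $p$, and then along a fixed path to the base point. The resulting weighted count $\widetilde\Phi(p)\in M$ equals $\Phi(p)$ modulo $V$.

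Consider the one-dimensional moduli space of such disks for $p_0$. It has two kinds of ends. Either a Floer strip breaks off, and these ends contribute $d_M\widetilde\Phi(p_0)$. Or the flowline breaks at a critical point $p$ of index one, leaving a configuration counted by $\widetilde\Phi(p)$ and a flowline from $p$ to $p_0$. Suppose the latter closes up to a class $\alpha$. The two arcs run along it in opposite directions, so it contributes the factor
$$
\bigl(\rho_1(\alpha)/\rho_0(\alpha)\bigr)^{\pm1}=1\pm\alpha,
$$
where $\pm$ depends only on conventions. The two flowlines from $p$ to $p_0$ count with opposite signs, and their classes differ by $\beta_p$. Since $V\cdot V=0$, we obtain
$$
d_M\widetilde\Phi(p_0)=\sigma\sum_p\beta_p\,\widetilde\Phi(p)=\sigma\sum_p\beta_p\otimes\Phi(p)
$$
for a universal sign $\sigma$. The left hand side is $d'e$ plus a $d$-coboundary in $V\otimes A$. Contracting with $y$ gives $\delta_y(1_L)=\sigma\,\Phi(y)$.
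\end{proof}

\subsection{Passing to Hochschild cohomology}
The next proposition is the main step. It does not involve the loop $\gamma$, and its proof is purely algebraic.

\begin{proposition}
\label{prop:hh}
Let $P\in QH^*(X)$ have degree $r$, and suppose that $\CO^*(P)=0$ in $HH^*(L,L)$. Suppose also that $\tCO(P)$ is represented by $v\otimes g$, where $v\in V$ and $g\in A$ is a cocycle of degree $r$. Then there is an $a\in HF^*(L,L)$ such that
$$
\mu^2(a,\Phi(y))+\mu^2(\Phi(y),a)=\langle y,v\rangle\,[g]\quad\text{for all }y\in H^1(L;\K).
$$
\end{proposition}

\begin{proof}
By (F2), the class $P$ gives a Hochschild cocycle $c=(c^0,c^1,\ldots)$ of $A$, and a Hochschild cocycle of $\A$. The length-zero term of the latter is $c^0$ on $L_0$; call it $\tilde c^0$ on $L_1$. Call its length-one term on $M$ $\tilde c^1\co M\to M$. Modulo $V$, the terms $\tilde c^0$ and $\tilde c^1$ reduce to $c^0$ and $c^1$. By \eqref{eq:hochschild}, the cocycle equation on $M$ is
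\begin{equation}
\label{eq:cocycle}
[d_M,\tilde c^1]=\lt(\tilde c^0)-\rt(c^0).
\end{equation}
The two hypotheses provide a Hochschild cochain $h$ of $A$ and an element $b\in CF^*(L_1,L_1)$, both of degree $r-1$, such that
\begin{equation}
\label{eq:primitives}
c^0=dh^0,\qquad c^1=\lt(h^0)-\rt(h^0)-[d,h^1],\qquad \tilde c^0=db+v\otimes g.
\end{equation}
Regard $h^0$ as an element of $CF^*(L_0,L_0)$, and define
$$
T=\tilde c^1-\lt(b)+\rt(h^0)\co M\to M.
$$
From \eqref{eq:leibniz}, \eqref{eq:cocycle} and \eqref{eq:primitives} we get
\begin{equation}
\label{eq:T}
[d_M,T]=\lt(v\otimes g).
\end{equation}

Let $\bar b\in A$ be the reduction of $b$ modulo $V$. By \eqref{eq:primitives}, $d\bar b=c^0=dh^0$ and
$$
\bar T=\lt(h^0-\bar b)-[d,h^1].
$$
So $\bar T$ is a chain map, and it acts on $HF^*(L,L)$ as left multiplication by the class $a_0=[h^0-\bar b]$. The first-order part of \eqref{eq:T} is
$$
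[d',\bar T]+[d,T']=v\otimes\lt(g).
$$
Contract this with $y$ and pass to cohomology, where the second term disappears:
$$
[\delta_y,\lt(a_0)]=\langle y,v\rangle\,\lt([g]).
$$
Evaluating on $1_L$ and using Lemma~\ref{lem:pss}, we find
$$
\sigma\bigl(\Phi(y)\,a_0-(-1)^{r-1}a_0\,\Phi(y)\bigr)=\langle y,v\rangle\,[g].
$$
The left hand side equals $\mu^2(a,\Phi(y))+\mu^2(\Phi(y),a)$ for $a=(-1)^{r-1}\sigma a_0$, and this element does not depend on $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(c)]
Assume that $(**)$ has no solution. Then $\CO^0(Q)\neq0$, since otherwise $a=0$ would be one. Suppose there is a non-trivial linear relation between $\CO^*(S(\gamma)*Q)$ and $\CO^*(Q)$. Taking length-zero terms and using \eqref{eq:CO0}, we see that up to scale it must be
$$
\CO^*(P)=0,\qquad\text{where } P=S(\gamma)*Q-\kappa Q.
$$
We will deduce that $(**)$ has a solution, which is a contradiction.

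If $\chr\K\neq2$, then $S(\gamma)$ is even and $\CO^*$ preserves parity, so the same relation holds for the even and odd parts of $Q$ separately. As $(**)$ is linear in the pair $(a,Q)$, we may assume that $Q$ is homogeneous. Choose a cocycle representing $\tCO(Q)$, and let $g\in A$ be its reduction modulo $V$, so that $[g]=\CO^0(Q)$. Proposition~\ref{prop:seidel} and $V\cdot V=0$ give
$$
\tCO(P)=\kappa\, l\cdot\tCO(Q)=[\kappa\, l\otimes g].
$$
Proposition~\ref{prop:hh}, applied with $v=\kappa\,l$, now provides a solution of $(**)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
This is part (c) for $Q=1$, because $\CO^*$ and $\CO^0$ are unital.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alb08}
P.~Albers, \emph{A Lagrangian Piunikhin--Salamon--Schwarz morphism and two comparison homomorphisms in Floer homology}, Int. Math. Res. Not. (2008), Art. ID rnm134.

\bibitem{CC16}
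F.~Charette and O.~Cornea, \emph{Categorification of Seidel's representation}, Israel J. Math. 211 (2016), 67--104.

\bibitem{Cho04}
C.-H.~Cho, \emph{Holomorphic discs, spin structures, and Floer cohomology of the Clifford torus}, Int. Math. Res. Not. (2004), 1803--1843.

\bibitem{CHL19}
C.-H.~Cho, H.~Hong and S.-C.~Lau, \emph{Localized mirror functor constructed from a Lagrangian torus}, J. Geom. Phys. 136 (2019), 284--320.

\bibitem{CO06}
C.-H.~Cho and Y.-G.~Oh, \emph{Floer cohomology and disc instantons of Lagrangian torus fibers in Fano toric manifolds}, Asian J. Math. 10 (2006), 773--814.

\bibitem{HLL11}
S.~Hu, F.~Lalonde and R.~Leclercq, \emph{Homological Lagrangian monodromy}, Geom. Topol. 15 (2011), 1617--1650.

\bibitem{MS12}
D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{Oh95}
Y.-G.~Oh, \emph{Addendum to ``Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks, I''}, Comm. Pure Appl. Math. 48 (1995), 1299--1302.

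\bibitem{RS17}
A.~F.~Ritter and I.~Smith, \emph{The monotone wrapped Fukaya category and the open-closed string map}, Selecta Math. 23 (2017), 533--642.

\bibitem{Sei97}
P.~Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings}, Geom. Funct. Anal. 7 (1997), 1046--1095.

\bibitem{Sei08}
P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Math. Soc., 2008.

\bibitem{She16}
N.~Sheridan, \emph{On the Fukaya category of a Fano hypersurface in projective space}, Publ. Math. IH\'ES 124 (2016), 165--317.

\bibitem{Smi26}
J.~Smith, \emph{Hochschild cohomology of the Fukaya category via Floer cohomology with coefficients}, SIGMA 22 (2026), 013, 74 pp.; arXiv:2308.03438.

\bibitem{Ton18}
D.~Tonkonog, \emph{The closed-open string map for $S^1$-invariant Lagrangians}, Algebr. Geom. Topol. 18 (2018), 15--68; arXiv:1504.01621.

\end{thebibliography}

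\end{document}
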